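\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\ri{{\rm i}}
\def\R{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\Ai{{\rm Ai}}
\def\tr{{\rm tr}\,}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Divergence under every truncation]{Divergence of eigenfunction expansions on planar domains under every truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on every smooth, bounded, simply connected planar domain, no choice of finite sets of eigenfunctions of the Dirichlet Laplacian or of the Stokes operator gives truncations that converge in $L^p$, for any $p\ge4$ or $p\le4/3$. This answers a question of Fefferman, Hajduk, and Robinson for all such domains. For the Laplacian we also treat all multiply connected domains other than discs with convex holes; the annulus shows that an exception is needed. We prove an abstract result about $L^4$-bounded operators in a half-plane model, and apply it to limits of the truncations along whispering-gallery waves.
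\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that the failure of eigenfunction expansions to converge in $L^p$ on a planar domain cannot, in general, be repaired by choosing the eigenfunctions more carefully.

On the torus such a repair is possible. The partial sums of a Fourier series over the balls $|k|\le n$ are not uniformly bounded in $L^p(\mathbb T^2)$ for $p\ne2$, by Fefferman's theorem \cite{F}, while those over the squares $|k_1|,|k_2|\le n$ converge for every $1<p<\infty$. Fefferman, Hajduk, \& Robinson \cite{FHR} needed a substitute for the square sums on bounded domains, in particular in $L^4$, to prove the energy equality for the critical convective Brinkman--Forchheimer equations. They obtained one by weighting the coefficients. They then asked whether the weights can be avoided: are there finite orthonormal sets $E_n$ of eigenfunctions for which the projections
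\begin{equation}\label{Pn}
P_nu=\sum_{w\in E_n}\<u,w\>w
\end{equation}
behave well in the $L^p$ spaces? We call any operator of this form a \emph{truncation}. The sets $E_n$ need not be nested, and any basis may be used in a multiple eigenspace.

Transplantation arguments, such as that of Kenig, Stanton, \& Tomas \cite{KST}, rule out truncation by the size of the eigenvalue, but say nothing about other choices. The work on other choices that we know of uses explicit eigenfunctions. Acosta Babb \cite{AB1} found convergent truncations on three special triangles. On the disc there are mixed-norm results for $4/3<p<4$, due to Balodis \& C\'ordoba \cite{BC} and discussed in \cite{AB2}. Acosta Babb \& Robinson \cite{ABR} study eigenprojections under perturbations of the domain, with this question in mind.

We prove that the answer is negative for $1<p\le4/3$ and $4\le p<\infty$ on \emph{every} smooth, bounded, simply connected planar domain, both for the Dirichlet Laplacian (Theorem \ref{main}) and for the Stokes operator (Theorem \ref{stokes}). We assume nothing about convexity, the multiplicities of the eigenvalues, or the billiard flow.

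The proof uses whispering-gallery waves, whose importance for $L^p$ estimates is known from the work of Grieser \cite{G} and Smith \& Sogge \cite{SS}. These waves have a frequency and a mode number $j$, and for large $j$ their $L^4$ norm is enlarged by a caustic. We show that an $L^4$-bounded truncation must, up to local symmetries of the boundary, nearly keep or nearly discard each such wave. It must also treat modes $j$ and $j+1$ alike when their frequencies differ by an amount determined by the curvature. If the curvature varies, the decision therefore cannot change with the frequency, and this is impossible for an operator of finite rank.

We prove the abstract result in Section \ref{model}, in a Schr\"odinger version of Friedlander's model (for which see \cite{ILP,I}). In Section \ref{limits} we show how this model arises from a sequence of truncations. We combine the two in Section \ref{div}, and treat the Stokes operator in Section \ref{sec-stokes}.

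\section{Intertwining operators in a half-plane}\label{model}

Let $\HH=\R\times(0,\infty)$, with coordinates $(S,Y)$, and write $D=-\ri\partial$. For $\mu\in\R$ let $A_\mu=D_Y^2+\mu Y$ on $L^2(0,\infty)$, with the Dirichlet condition, and let $H_\mu=D_S+A_\mu$ on $L^2(\HH)$. Unmarked norms are $L^2$ norms.

\subsection{Airy functions}

Let $-a_1>-a_2>\cdots$ be the zeros of $\Ai$. For $\mu>0$ the operator $A_\mu$ has eigenvalues $\mu^{2/3}a_k$ and orthonormal eigenfunctions
$$
e_k^\mu(Y)=\mu^{1/6}e_k(\mu^{1/3}Y),\qquad e_k(Y)=c_k\Ai(Y-a_k),\qquad c_k\approx a_k^{-1/4}.
$$
We use the following consequences of the standard asymptotics \cite[\S\S9.7--9.9]{DLMF}. We have $|\Ai(-x)|\lesssim(1+|x|)^{-1/4}$ and $|\Ai'(-x)|\lesssim(1+|x|)^{1/4}$, and both decay faster than exponentially as $x\to-\infty$. Moreover
\begin{equation}\label{airy}
\int_{\ell/2}^\ell\Ai(-x-\gamma)^2\,\d x\approx\frac{\ell}{(\ell+\gamma)^{1/2}}\quad(\ell\ge1,\ \gamma\ge0),\qquad\|e_k\|_4^4\approx\frac{\log a_k}{a_k}.
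\end{equation}
Finally, there is a smooth increasing function $\Theta$ with $\Theta(a_k)=k$ and
$$
\Theta'(x)\sim\pi^{-1}x^{1/2}\left(1+\tfrac5{32}x^{-3}+\cdots\right)\quad\mbox{as }x\to\infty,
$$
and this expansion may be differentiated. In particular $a_{k+1}-a_k\approx a_k^{-1/2}$.

\begin{lemma}\label{lattice}
There is an $x_0$ such that, whenever $c>0$ and $(c,\nu)\ne(1,0)$, the curve
$$
\{(\Theta(x),\Theta(cx-\nu)):\ x\ge x_0,\ cx-\nu\ge x_0\}
$$
has $O((N_1N_2)^{1/3})$ integer points in any rectangle with horizontal and vertical sides $N_1,N_2\ge1$, uniformly in $c$ and $\nu$.
\end{lemma}

\begin{proof}
Put $\Xi=\Theta'/\Theta''\sim2x+\frac{15}8x^{-2}+\cdots$, so that $\Xi'$ is strictly increasing for large $x$. The curvature vanishes exactly at the zeros of $c\,\Xi(x)-\Xi(cx-\nu)$. The derivative of this function vanishes only where $x=cx-\nu$, so it has at most two zeros. The curve therefore consists of at most three strictly convex or concave arcs.

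Now use Jarn\'ik's argument. If an arc has $n+1$ integer points in the rectangle, their consecutive differences are distinct vectors with positive integer entries. At least $n/3$ of these have entries at most $3N_1/n$ and $3N_2/n$, so $n^3\le27N_1N_2$.
\end{proof}

\begin{lemma}\label{two}
There is a $K_0\ge1$ such that for $\gamma>0$, $\ell\ge K_0(1+\gamma^{-2})$, and $c\in\mathbb C$,
$$
\int_{\ell/2}^\ell|\Ai(-x)-c\,\Ai(-x-\gamma)|^2\,\d x\gtrsim\ell^{1/2}.
$$
\end{lemma}

\begin{proof}
The Wronskian of the two functions is $O((1+\gamma/\ell)^{1/4})$ on the interval, and its derivative is $\gamma$ times their product. By \eqref{airy}, the cosine of the angle between them in $L^2(\ell/2,\ell)$ is $O((\ell+\gamma)^{1/2}/(\gamma\ell))=O(K_0^{-1/2})$.
\end{proof}

\subsection{An averaged $L^4$ estimate}

For $\psi\in L^2(0,\infty)$ and a given $\mu$ set
$$
[\psi]^4=\limsup_{L\to\infty}\frac1L\int_0^L\|\e^{-\ri SA_\mu}\psi\|_4^4\,\d S.
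$$
A \emph{block} is a set $B=\{k:\ R\le a_k<2R\}$ with $R\in\{2,4,8,\ldots\}$. For $\psi=\sum_{k\in B}d_ke_k$ and $1\le\ell\le R$ define
$$
\E_\ell=\frac1R\sum_{k,l\in B}|d_k|^2|d_l|^2\log\frac{4R}{\ell+|a_k-a_l|}.
$$
Part (i) of the next lemma is modelled on Zygmund's $L^4$ estimate on the torus \cite{Z}. It matters that no logarithm is lost.

\begin{lemma}\label{zyg}
Let $\mu=1$ and let $\psi$ be as above.
\begin{itemize}
\item[(i)] $[\psi]^4\lesssim\E_1$.
\item[(ii)] Suppose that $w_k\ge0$ and $\int_{a_k-\ell'}^{a_k-\ell'/2}w_k\gtrsim|d_k|^2(\ell'/R)^{1/2}$ for all $k\in B$ and $\ell'\in[\ell,R]$. Then $\|\sum_kw_k\|^2\gtrsim\E_\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that $R$ is large. By orthogonality in $S$,
$$
[\psi]^4=\sum_\nu\Big\|\sum_{a_k-a_l=\nu}d_k\overline{d_l}\,e_ke_l\Big\|^2.
$$
The term $\nu=0$ is $O(\E_1)$ by the pointwise bounds on $\Ai$, and the terms $\pm\nu$ are equal. Fix $\nu>0$ that occurs, so $R^{-1/2}\lesssim\nu\le R$. Let $X$ be the set of the corresponding midpoints $x=(a_k+a_l)/2$. The function $\Theta(x+\nu/2)-\Theta(x-\nu/2)$ takes integer values on $X$ and has derivative comparable to $\nu R^{-1/2}$. So the points of $X$ are separated by a constant times $R^{1/2}/\nu$, and $\#X\lesssim\nu R^{1/2}$.

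Since $c_kc_l\approx R^{-1/2}$ and $\log(4R/\nu)\lesssim\log(4R/(1+\nu))$, it suffices to prove that
\begin{equation}\label{bessel}
\int_0^\infty\Big|\sum_{x\in X}b_xW(Y-x)\Big|^2\d Y\lesssim\log\frac{4R}\nu\sum_{x\in X}|b_x|^2,
\end{equation}
where $W(v)=\Ai(v-\nu/2)\Ai(v+\nu/2)$. The range $Y>3R$ is exponentially small, so we need only consider $|v|\le2R$.

Multiplying two Airy integrals and evaluating the resulting Fresnel integral gives the known formula
$$
W(v)=\frac1{2\pi^{3/2}}\int_0^\infty\cos\Big(\frac{t^3}{12}+vt-\frac{\nu^2}{4t}+\frac\pi4\Big)\frac{\d t}{\sqrt t}.
$$
Put $t_0=\nu/(10R^{1/2})$ and $t_1=10R^{1/2}$. The derivative of the phase is comparable to $\nu^2/t^2$ for $t<t_0$, and to $t^2$ for $t>t_1$. Integrating by parts, these ranges give $O(t_0^{3/2}\nu^{-2}+t_1^{-5/2})$. Their contribution to \eqref{bessel} is at most a constant times
$$
R\,\#X\,(t_0^3\nu^{-4}+t_1^{-5})\sum|b_x|^2\lesssim\sum|b_x|^2.
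$$
By Plancherel's theorem the remaining range contributes at most a constant times
$$
\int_{t_0\le|t|\le t_1}\Big|\sum b_x\e^{\ri xt}\Big|^2\frac{\d t}{|t|}.
$$
The points of $X$ are separated by a constant times $1/t_0$. So the mean value inequality for separated frequencies \cite{MV} bounds each dyadic piece by $C\sum|b_x|^2$. Since $t_1/t_0=100R/\nu$, this proves \eqref{bessel}.

(ii) On $(0,2R)$ let $v_l=R^{-1/2}(\ell+|Y-a_l|)^{-1/2}$ and $V=\sum_l|d_l|^2v_l$. Then $\|V\|^2\lesssim\E_\ell$. For each dyadic $\ell'\le R$ with $\ell'\ge\max(\ell,|a_k-a_l|)$, the interval in the hypothesis contributes at least $c|d_k|^2/R$ to $\int w_kv_l$. Hence $\int V\sum_kw_k\gtrsim\E_\ell$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{The abstract result}

Fix $\Lambda\ge1$, a number $\mu\in[\Lambda^{-1},\Lambda]$, and a countable family of numbers $\mu_\beta\in[-\Lambda,\Lambda]$. Suppose that $T=(T_\beta)\colon L^2(\HH)\to\bigoplus_\beta L^2(\HH)$ is a contraction such that
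\begin{itemize}
\item[($T$-i)] $T_\beta H_\mu\subset H_{\mu_\beta}T_\beta$ for each $\beta$, and
\item[($T$-ii)] $T$ and $T^*$ are bounded in $L^4$ with norm at most $\Lambda$.
\end{itemize}
Here the direct sum is regarded as a space of functions on a disjoint union of half-planes. We extend the notation $[\psi]$ to it in the same way.

Multiplication by $\e^{\ri SA_\mu}$ conjugates $H_\mu$ to $D_S$. So ($T$-i) shows that
$$
T_\beta=\e^{-\ri SA_{\mu_\beta}}\,T_\beta(D_S)\,\e^{\ri SA_\mu}
$$
for a measurable family of contractions $T(\omega)=(T_\beta(\omega))$ defined on $L^2(0,\infty)$. When $\mu_\beta=\mu$ we write
$$
F_j^\beta(\omega)=\<T_\beta(\omega)e_j^\mu,e_j^\mu\>.
$$

\begin{proposition}\label{key}
There are numbers $\eps_j\to0$ and $C$, depending only on $\Lambda$, such that the following hold for almost every $\omega$.
\begin{itemize}
\item[(i)] $\|T(\omega)e_j^\mu\|^2\le\sum_{\mu_\beta=\mu}|F_j^\beta(\omega)|^2+\eps_j$.
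\item[(ii)] If $\mu_\beta=\mu$ then $|F_j^\beta(\omega)-F_{j+1}^\beta(\omega+\mu^{2/3}(a_{j+1}-a_j))|\le\eps_j$.
\item[(iii)] $\sum|F_j^\beta(\omega)|^2\le C\sup|F_j^\beta(\omega)|^{1/2}$, where the sum and supremum run over any one set of indices with $\mu_\beta=\mu$.
\end{itemize}
\end{proposition}

\begin{proof}
We may take $j$ large, and we write $a=a_j$. Let $\omega_i=\omega+\mu^{2/3}(a_{j+i}-a_j)$ for $i\ge0$. For almost every $\omega$, each $\omega_i$ is a Lebesgue point of $T(\cdot)$ and $T(\cdot)^*$ in the strong topology. Fix such an $\omega$.

\emph{Step 1: transference} (in the manner of de Leeuw). Let $f$ be a finite sum of functions $\e^{\ri\omega_iS}\e^{-\ri SA_\mu}\psi_i$. Let $u$ be the function obtained by replacing $\psi_i$ with $T(\omega_i)\psi_i$, and $A_\mu$ with $A_{\mu_\beta}$ on the half-plane $\beta$. Convergence of Fej\'er means at Lebesgue points gives
$$
\|T(1_{[0,L]}f)-1_{[0,L]}u\|^2=o(L).
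$$
On the half-planes with $\mu_\beta>0$ we can write $u=\sum_\xi\e^{\ri\xi S}u_\xi(Y)$, and the mean of $|u|^2$ in $S$ is $\sigma=\sum_\xi|u_\xi|^2$. By ($T$-ii), Jensen's inequality, and Fatou's lemma,
\begin{equation}\label{forward}
\|\sigma\|^2\le\Lambda^4\limsup_{L\to\infty}L^{-1}\|1_{[0,L]}f\|_4^4.
\end{equation}
Apply the same argument to $T^*$, keep only the term containing $e_j^\mu$, and use \eqref{airy}. This gives
\begin{equation}\label{backward}
|\<T(\omega)e_j^\mu,\psi\>|^4\lesssim\frac a{\log a}\,[\psi]^4.
\end{equation}
Taking for $\psi$ a finite sum of terms $F_j^\beta(\omega)e_j^\mu$ yields $(\sum|F_j^\beta|^2)^4\lesssim\sum|F_j^\beta|^4$, and (iii) follows.

If $\mu_\beta\le0$ then $[\psi]=0$ for a dense set of $\psi$. For $\mu_\beta=0$ this is free dispersion. For $\mu_\beta<0$ the spectrum is absolutely continuous, and the generalised eigenfunctions are $O((1+Y)^{-1/4})$, locally uniformly in the spectral parameter. So if $\psi$ has compact spectral support, its evolution tends to zero uniformly, by the Riemann--Lebesgue lemma. By \eqref{backward}, $T_\beta(\omega)e_j^\mu=0$ whenever $\mu_\beta\le0$.

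\emph{Step 2: cancelling the caustic.} Let $M$ be the integer part of $\exp\sqrt{\log a}$, and for $1\le i\le M$ put $\phi_i=e_j^\mu-(c_j/c_{j+i})e_{j+i}^\mu$. With $x=a-\mu^{1/3}Y$, the bounds on $\Ai$ and $\Ai'$ give
$$
|\phi_i|\lesssim a^{-1/4}(1+|x|)^{-1/4}\min\big(1,\,i\,a^{-1/2}(1+|x|)^{1/2}\big),
$$
with an additional rapidly decreasing factor for $x<0$. Hence $\|\phi_i\|_4^4\lesssim a^{-1}\log(2i)$. The function $f=\e^{\ri(\omega-\mu^{2/3}a)S}\phi_i(Y)$ has the form required in Step 1. Calling the resulting density $\sigma_i$, we obtain
\begin{equation}\label{sigma}
\|\sigma_i\|^2\lesssim a^{-1}\log(2i).
\end{equation}
If $\mu_\beta=\mu$ then, on that half-plane, $\sigma_1$ dominates the squared modulus of
$$
\big(F_j^\beta(\omega)-F_{j+1}^\beta(\omega_1)\big)e_j^\mu+F_{j+1}^\beta(\omega_1)\phi_1.
$$
So the difference in (ii) is $O((\log a)^{-1/4})$, which proves (ii).

\emph{Step 3: the off-diagonal blocks.} Remove from $T(\omega)e_j^\mu$ the diagonal terms $F_j^\beta(\omega)e_j^\mu$ with $\mu_\beta=\mu$. To prove (i) we must show that the remainder is small. Split it into blocks $\psi_B=\sum_{k\in B}d_ke_k^{\mu_\beta}$, where the label $B$ now includes $\beta$, and put
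$$
m_B=\|\psi_B\|^2,\qquad Y_B=\mu_\beta^{-1/3}R,\qquad\Sigma_B=\mu_\beta^{1/3}\E_1.
$$
Rescaling $Y$ in Lemma \ref{zyg} gives
\begin{equation}\label{SigmaB}
[\psi_B]^4\lesssim\Sigma_B,\qquad m_B^2/Y_B\lesssim\Sigma_B\lesssim m_B^2\log(4R)/Y_B.
\end{equation}
Any finite sum $\psi$ of blocks with $R>a^2$ has $[\psi]\lesssim\sum_{R>a^2}(R^{-1}\log R)^{1/4}$. By \eqref{backward} these blocks have total mass $\sum m_B=O(a^{-1/4})$, and we discard them. For the others we claim that
\begin{equation}\label{total}
\sum_B\Sigma_B\lesssim a^{-1}\sqrt{\log a}.
\end{equation}

Fix a block, rescale $Y$ so that its modes are the $e_k$, and put $c=(\mu/\mu_\beta)^{2/3}$. Say that $k'$ is the \emph{$i$-partner} of $k$ if
\begin{equation}\label{partner}
a_{k'}-a_k=c(a_{j+i}-a_j).
\end{equation}
The mode $k$ contributes to $\sigma_i$ a term $w_{k,i}=|d_ke_k-d'e_{k'}|^2$, where $k'$ is the $i$-partner of $k$, and $d'=0$ if there is none. Distinct modes give distinct terms. Let $\sigma_{i,B}=\sum_{k\in B}w_{k,i}$ and $\gamma=c(a_{j+1}-a_j)$. There are three cases.

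Suppose first that $R\le M$. Pairing with $e_k$ gives $|d_k|^2\lesssim\int w_{k,1}\e^{-Y/R}\,\d Y$. Hence $m_B^2\lesssim R\|\sigma_{1,B}\|^2$, and so $\E_1\lesssim(\log M)\|\sigma_{1,B}\|^2$.

Suppose next that $R>M$ and $R\gamma^2\ge M$. By Lemma \ref{two} we can apply Lemma \ref{zyg}(ii) to the $w_{k,1}$, with $\ell=2K_0R/M$. Therefore
$$
\E_1\lesssim\frac{\log R}{\log M}\,\E_\ell\lesssim\frac{\log a}{\log M}\,\|\sigma_{1,B}\|^2.
$$

Suppose finally that $R>M$ and $R\gamma^2<M$. For $i\le M$, equation \eqref{partner} gives $a_{k'}-a_k\lesssim M^{3/2}R^{-1/2}\le R$, and so $k'-k\lesssim M^{3/2}$. The points $(j+i,k')$ lie on the curve of Lemma \ref{lattice} with $\nu=ca_j-a_k$. We have $(c,\nu)\ne(1,0)$ because the diagonal terms were removed. So $k$ has an $i$-partner for only $O(M^{5/6})$ values of $i\le M$, and
$$
\frac1M\sum_{i\le M}\sigma_{i,B}\ge\frac12\sum_{k\in B}|d_k|^2e_k^2.
$$
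Lemma \ref{zyg}(ii) with $\ell=1$ now gives $\E_1\lesssim\|M^{-1}\sum_i\sigma_{i,B}\|^2$.

Undo the rescaling, which multiplies these squared norms by $\mu_\beta^{1/3}$, and sum over the blocks. By \eqref{sigma} the sum in \eqref{total} is $O(a^{-1}(\log M+\log a/\log M))$, as claimed.

\emph{Step 4: summing the blocks.} Let $\lambda=a^{-1}(\log a)^{3/4}$. By \eqref{total}, the blocks with $\Sigma_B>\lambda m_B$ have total mass $O((\log a)^{-1/4})$, and we discard them too. Let $\psi=(\psi_\beta)$ be any finite sum of the remaining blocks. Fix $\beta$ with $\psi_\beta\neq0$, and set $m=\|\psi_\beta\|^2$ and $Y_*=m/\lambda$. For the blocks in $\psi_\beta$, \eqref{SigmaB} gives $m_B\lesssim\lambda Y_B$, and hence
$$
[\psi_B]^4\lesssim\lambda m\,\min\Big(\frac{Y_B}{Y_*},\ 1,\ \frac{Y_*\log a}{Y_B}\Big).
$$
The $Y_B$ lie in a geometric progression of ratio $2$, so the triangle inequality gives $[\psi_\beta]\lesssim(\lambda m)^{1/4}\log\log a$. Summing fourth powers over $\beta$ gives $[\psi]^4\lesssim\lambda(\log\log a)^4$. Since $\<T(\omega)e_j^\mu,\psi\>=\|\psi\|^2$, it follows from \eqref{backward} that
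$$
\|\psi\|^2\lesssim(\log a)^{-1/16}\log\log a.
$$
This proves (i).
\end{proof}

\section{Boundary limits for the Dirichlet Laplacian}\label{limits}

Let $\Omega\subset\R^2$ be a smooth bounded domain and $A=-\Delta$ its Dirichlet Laplacian. Throughout this section $P_n$ are truncations with $\sup_n\|P_n\|_{L^4\to L^4}<\infty$. They commute with $A$, and by duality they are uniformly bounded on $L^{4/3}$.

\subsection{Whispering-gallery packets}

Let $\Gamma$ consist of two copies of $\partial\Omega$ with opposite orientations. For $z\in\Gamma$ let $z+s$ be the point at oriented arclength $s$ from $z$. Let $\kappa$ be the curvature, positive where $\Omega$ is convex, and put $\mu(z)=2\kappa(z)$. Near $z$ we use the coordinates $s$ and $y={\rm dist}(\cdot,\partial\Omega)$, in which
\begin{equation}\label{lap}
\Delta=\varrho^{-1}\partial_s\varrho^{-1}\partial_s+\varrho^{-1}\partial_y\varrho\,\partial_y,\qquad\varrho=1-\kappa y.
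\end{equation}
For small $h>0$ set
$$
S=\frac s{2h},\qquad Y=\frac y{h^2},\qquad G=h^4(A-h^{-6}),\qquad\|u\|_{(q)}=(2h^3)^{\frac12-\frac1q}\|u\|_{L^q}.
$$
For $f\in L^2(\HH)$ define
$$
I_zf=(2h^3)^{-1/2}\e^{\ri s/h^3}f(S,Y),
$$
cut off smoothly to $|S|,Y\le h^{-1/2}$. Then $\|I_zf\|_{(q)}\to\|f\|_q$ as $h\to0$.

Suppose that $v(S,Y)$ is of Schwartz class, uniformly in $h$ after a translation in $S$. With $G_0=h^4(-\Delta-h^{-6})$ acting as a differential operator, \eqref{lap} gives
\begin{equation}\label{expand}
\e^{-\ri s/h^3}G_0(\e^{\ri s/h^3}v)=\big(D_S+D_Y^2+\mu(z+s)Y\big)v+O(h^2).
\end{equation}
Here $O(h^k)$ denotes $h^k$ times a function of the same kind, and we suppress cut-offs, whose effect is $O(h^\infty)$.

For $\mu>0$ and $g\in C_c^\infty(\R)$ let
$$
E_jg=g(S)\,\e^{-\ri\mu^{2/3}a_jS}e_j^\mu(Y),
$$
so that $H_\mu E_jg=E_jD_Sg$. In the expression $I_zE_jg$ we take $\mu=\mu(z)$. The next lemma is the classical boundary-layer construction \cite{BB}.

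\begin{lemma}\label{transport}
Fix $j$ and $g$. Uniformly for arcs from $z$ to $z+t$ that lie in a compact subset of $\{\kappa>0\}$ and have bounded length,
$$
\e^{-\ri tG/2h}I_zE_jg=\e^{\ri t/h^3-\ri a_j\Phi(z,t)}I_{z+t}E_jg+O(h)\quad\mbox{in }L^2(\Omega),
$$
where $\Phi(z,t)=(2h)^{-1}\int_0^t\mu(z+s)^{2/3}\,\d s$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(z+s)$ and $\mu'=\partial_s\mu$. The function $w=-\frac{\ri\mu'}{6\mu}Y^2e_j^\mu$ solves $(A_\mu-\mu^{2/3}a_j)w=2\ri\,\partial_se_j^\mu$. So by \eqref{expand} the amplitude
\begin{equation}\label{wkb}
v=g(S-\tau)\,\e^{-\ri a_j\Phi(z,s)}(e_j^\mu+hw)
\end{equation}
satisfies $(G_0-\ri\partial_\tau)(\e^{\ri s/h^3}v)=O(h^2)$, and it vanishes on the boundary. Apply Duhamel's formula up to $\tau=t/2h$, and note that
$$
\Phi(z,t+2hS')=\Phi(z,t)+\mu(z+t)^{2/3}S'+O(h)
$$
for bounded $S'$.
\end{proof}

\subsection{Limit operators}

Let $h=h_n\to0$. From now on, limits in $n$ are taken along a fixed free ultrafilter, so every bounded sequence has a limit. A \emph{site} is a sequence $\beta=(\beta_n)$ in $\Gamma$. We write $I_\beta=I_{\beta_n}$ and $\mu_\beta=\lim\mu(\beta_n)$. Two sites are \emph{separated} if their distance in $\Gamma$, divided by $h_n$, tends to infinity; points on different components of $\Gamma$ are at infinite distance. Define the weak operator limits
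$$
T_{\beta\alpha}=\lim I_\beta^*P_nI_\alpha.
$$

\begin{lemma}\label{limit}
Let $\mu_\alpha>0$ and let $\B$ be a family of pairwise separated sites. Then only countably many $T_{\beta\alpha}$ with $\beta\in\B$ are non-zero, and $T_\alpha=(T_{\beta\alpha})_{\beta\in\B}$ is a contraction satisfying {\rm($T$-i)} and {\rm($T$-ii)} with $\mu=\mu_\alpha$. The constant $\Lambda$ depends only on $\Omega$, the $L^4$ bound for $P_n$, and a lower bound for $\mu_\alpha$.
\end{lemma}

\begin{proof}
Take finitely many bounded, compactly supported functions $f_\beta$. Those $I_\beta f_\beta$ with the same orientation have disjoint supports in the limit. Those with opposite orientations are asymptotically orthogonal, because of the factors $\e^{\pm\ri s/h^3}$. Hence
$$
\lim\Big\|\sum I_\beta f_\beta\Big\|=\|(f_\beta)\|,\qquad\lim\Big\|\sum I_\beta f_\beta\Big\|_{(q)}\le2\|(f_\beta)\|_q.
$$
By duality $T_\alpha$ is a contraction and satisfies ($T$-ii). Its range is separable, so it involves only countably many sites.

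The smooth, compactly supported $f$ that vanish at $Y=0$ form a core for every $H_\mu$. For these, \eqref{expand} gives $\|GI_\beta f-I_\beta H_{\mu_\beta}f\|\to0$. Since $P_n$ commutes with $G$, we obtain ($T$-i).
\end{proof}

\subsection{Conservation of mass}

Part of $P_nI_\alpha f$ could spread out or leave the boundary layer, and so be lost in the weak limits. We now show that little is lost, if $f$ is a long packet and $\alpha$ is well chosen.

Suppose that $\K\subset(0,\infty)$ is a compact interval of regular values of $\kappa$, contained in its range. For $\theta\in\K$ the points of $\Gamma$ with $\kappa=\theta$ can be listed as $z_1(\theta),\ldots,z_N(\theta)$, depending smoothly on $\theta$, with $N\ge2$. Let $\theta_0$ be the midpoint of $\K$. Fix $g\in C_c^\infty(\R)$ with $\|g\|=1$, and put $g_L=L^{-1/2}g(\cdot/L)$ for $L\ge1$.

\begin{lemma}\label{mass}
Given $j$, $L$, and $h_n\to0$, there are $\theta_n$ in the middle third of $\K$ with the following property. For each site $\alpha=(z_i(\theta_n))$, $1\le i\le N$, and each maximal family $\B$ of pairwise separated sites,
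$$
\lim\|P_nI_\alpha E_jg_L\|^2\le\|T_\alpha E_jg_L\|^2+C_jL^{-1/8}.
$$
The constant $C_j$ does not depend on $L$ or on $(h_n)$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of $\theta_n$.} Let $u(\tau)=\e^{-\ri\tau G}P_nI_{z_i(\theta_0)}E_jg_L$. For large $n$,
$$
\|u\|\lesssim1,\qquad\|Gu\|\lesssim L^{-1},\qquad\|\nabla u\|\lesssim h^{-3}.
$$
For real smooth $\varphi$ we have the Rellich--Morawetz identity, with $\mathbf n$ the outer normal:
\begin{multline}\label{morawetz}
h^{-4}\frac{\d}{\d\tau}{\rm Im}\int_\Omega\bar u\,\nabla\varphi\cdot\nabla u\\
=2\int_\Omega\nabla^2\varphi(\nabla u,\nabla\bar u)-\frac12\int_\Omega|u|^2\Delta^2\varphi-\int_{\partial\Omega}\partial_{\mathbf n}\varphi\,|\partial_{\mathbf n}u|^2.
\end{multline}
Put $K=L^2$ and $\delta=Kh^2$. Let $\phi$ be smooth and non-decreasing, with $\phi(t)=t$ on $[0,2]$ and $\phi$ constant on $[3,\infty)$. Choose $\varphi=\varphi(y)$ with $\varphi'=\delta\phi(y/\delta)$ near the boundary, cutting $\varphi'$ off at a fixed distance from it. Then the boundary term vanishes, and
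$$
|\nabla\varphi|\lesssim\delta,\qquad\nabla^2\varphi\ge\phi'(y/\delta)\,\d y^2-C\delta,\qquad|\Delta^2\varphi|\lesssim\delta^{-2}.
$$
So the average of $\int_{y<2\delta}|\partial_yu|^2$, over any interval of $\tau$ of length comparable to $1/h$, is $O(\delta h^{-6})$.

Define $\tau_i(\theta)$ by $z_i(\theta)=z_i(\theta_0)+2h\tau_i(\theta)$, so that $|\tau_i'|\approx1/h$. By Chebyshev's inequality we can choose $\theta_n$ so that, for every $i$, the function $u=u(\tau_i(\theta_n))$ satisfies
\begin{equation}\label{layer}
\|\partial_Yu\|_{L^2(\Omega\cap\{Y<2K\})}^2\lesssim K.
\end{equation}
By Lemma \ref{transport}, $u$ agrees with $u'=P_nI_\alpha E_jg_L$ up to a unimodular factor and an error $o(1)$ in $L^2$. Also $\|u'\|_{(4/3)}\le C_jL^{1/4}$.

\emph{Step 2: away from the boundary.} Let $\chi=\chi(Y/K)$ be a smooth cut-off, equal to $0$ for $Y<K/2$ and to $1$ for $Y>K$. Extend $\chi u$ by zero to $\R^2$. By \eqref{layer},
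$$
\|G_0(\chi u)\|\lesssim L^{-1}+K^{-1/2}\lesssim L^{-1}.
$$
The Tomas--Stein theorem \cite{T} on circles gives $\|v\|_{L^6(\R^2)}\lesssim\int_0^\infty r^{1/6}\|\hat v\|_{L^2(|\xi|=r)}\,\d r$. Applying the Cauchy--Schwarz inequality with the weight $L^{-1}+Lh^8(r^2-h^{-6})^2$, we obtain
$$
\|v\|_{(6)}\lesssim L^{-1/2}\|v\|+L^{1/2}\|G_0v\|.
$$
Thus $\|\chi u\|_{(6)}\lesssim L^{-1/2}$, and by interpolation $\|\chi u\|_{(4)}\lesssim L^{-3/8}$. Therefore
$$
\int_{Y>K}|u|^2\le\|u'\|_{(4/3)}\|\chi u\|_{(4)}+o(1)\le C_jL^{-1/8}+o(1).
$$

\emph{Step 3: the boundary layer.} This is a concentration-compactness argument, and its constants may depend on $j$ and $L$. Let $\chi_1(Y)\in[0,1]$ be smooth, equal to $1$ for $Y\le K$ and to $0$ for $Y\ge2K$. Near each component of $\partial\Omega$, regard $v=(2h^3)^{1/2}\chi_1u$ as a function of $(S,Y)$. By \eqref{layer} it is bounded in $L^2_SH^1_0(0,2K)$. By \eqref{lap}, $h^4(D_s^2-h^{-6})v$ is bounded in $L^2_SH^{-1}(0,2K)$.

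Splitting the Fourier series in $s$ by the sign of the frequency, write
$$
v=\e^{\ri rs}v_++\e^{-\ri rs}v_-,
$$
where $r=h^{-3}+O(1)$ is a frequency of that component. Then $v_\pm$ is bounded in $L^2_SH^1_0\cap H^1_SH^{-1}$. Expanding in a sine series in $Y$ shows that $v_\pm$ is bounded in $H^{1/2}$ in both variables.

Divide the layer into cells of length about $1$ in $S$. Given $\eta>0$, call a cell \emph{light} if both $v_\pm$ have $L^2$ norm at most $\eta$ on it. Since $H^{1/2}\subset L^4$, on a light cell $\|v_\pm\|_{L^3}^3\lesssim\eta\|v_\pm\|_{H^{1/2}}^2$. Sum over the light cells and use H\"older's inequality against $u'$, which is bounded in $\|\cdot\|_{(3/2)}$. This shows that their union carries mass $O(\eta^{1/3})+o(1)$.

There are $O(\eta^{-2})$ other cells. By maximality, each lies at bounded distance in $S$ from a site of $\B$ of each orientation. On these cells $v_\pm$ converge strongly in $L^2$, so the cross term in $|v|^2$ disappears in the limit. Up to unimodular factors, the limits are restrictions of the functions $\chi_1T_{\beta\alpha}E_jg_L$. These cells therefore carry mass at most $\|T_\alpha E_jg_L\|^2$ in the limit. Now let $\eta\to0$.
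\end{proof}

\section{Divergence of truncated expansions}\label{div}

We can now combine the last two sections to prove our main result.

\begin{theorem}\label{main}
Let $\Omega\subset\R^2$ be a smooth bounded domain that is not a disc with one or more convex holes. In particular, $\Omega$ may be any smooth, bounded, simply connected domain. Let $1<p\le4/3$ or $4\le p<\infty$. If $P_n$ are truncations for the Dirichlet Laplacian and $P_nw\to w$ for every eigenfunction $w$, then
$$
\|P_n\|_{L^p\to L^p}\to\infty.
$$
Consequently no sequence of truncations satisfies $P_nu\to u$ for all $u\in L^p(\Omega)$. No orthonormal basis of eigenfunctions, in any order, is a Schauder basis of $L^p(\Omega)$.
\end{theorem}

The consequences follow from the uniform boundedness principle. If the first assertion fails then, by duality and interpolation, a subsequence is uniformly bounded on $L^4$. We assume this, note that $P_n\to I$ strongly in $L^2$, and seek a contradiction.

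Suppose that $\kappa$ attains no positive regular value. By Sard's theorem it is then constant on each component of $\partial\Omega$ on which it is somewhere positive. So the outer boundary is a circle and any holes are convex, and by hypothesis $\Omega$ is a disc. We treat the disc in Section \ref{circular}. In every other case there is an interval $\K$ as in Lemma \ref{mass}.

\subsection{Non-constant curvature}\label{noncon}

\emph{Step 1: choice of parameters.} Let $\eps>0$ be small. Choose $\Lambda$ so that Lemma \ref{limit} applies whenever $\mu_\alpha/2\in\K$. Fix $j$ with $\eps_j\le\eps$, and put $\gamma_j=a_{j+1}-a_j$. Choose $\eta_j>0$ so that, for every $\theta$ in the middle third of $\K$, the set
$$
\{((2\theta)^{2/3}-(2\theta')^{2/3})\gamma_j:\ \theta'\in\K\}
$$
contains $[-\eta_j,\eta_j]$. Next choose $L$ so that $C_jL^{-1/8}\le\eps$, and so that the probability measure $\rho=(2\pi)^{-1}|\hat g_L(\omega)|^2\,\d\omega$ gives mass at most $\eps$ to $\{|\omega|>\eta_j/2\}$.

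Consider the continuous function
$$
h\mapsto\sum_{i=1}^N\|P_nI_{z_i(\theta_0)}E_jg_L\|^2.
$$
For fixed $n$ it tends to $0$ as $h\to0$, because $P_n$ has finite rank and the packets tend weakly to zero. For each small fixed $h$ it is close to $N$ when $n$ is large. So there are $h_n\to0$ at which it equals $1/2$ for all large $n$.

Take $\theta_n$ from Lemma \ref{mass}, and let $\theta=\lim\theta_n$. Let $Z$ be the set of the $N$ sites $(z_i(\theta_n))$, and extend it to a maximal family $\B$ of pairwise separated sites. For any sites $\alpha,\beta$ with $\mu_\alpha=\mu_\beta>0$, let $F_k^{\beta\alpha}(\omega)$ be the coefficient of Proposition \ref{key} for $T_{\beta\alpha}$. It is determined by
$$
\lim\<P_nI_\alpha E_kg',I_\beta E_kg''\>=\frac1{2\pi}\int F_k^{\beta\alpha}\,\widehat{g'}\,\overline{\widehat{g''}}\,\d\omega,\qquad g',g''\in C_c^\infty(\R).
$$
The matrix $F(\omega)=(F_j^{\beta\alpha}(\omega))_{\alpha,\beta\in Z}$ is Hermitian and satisfies $0\le F\le1$ almost everywhere, since $0\le P_n\le1$. By Lemma \ref{transport} and the choice of $h_n$,
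\begin{equation}\label{half}
\int\tr F\,\d\rho=\frac12.
\end{equation}

\emph{Step 2: the trace is almost constant.} Let $\alpha=(z_i(\theta_n))$. Given $\theta'\in\K$, define $t$ by $z_i(\theta)+t=z_i(\theta')$, and let $\alpha'=(\alpha_n+t)$. Since $P_n$ commutes with $G$, Lemma \ref{transport} shows that $F_k^{\alpha\alpha}=F_k^{\alpha'\alpha'}$ for every $k$. Applying Proposition \ref{key}(ii) at $\alpha'$ gives
$$
|F_j^{\alpha\alpha}(\omega)-F_{j+1}^{\alpha\alpha}(\omega+(2\theta')^{2/3}\gamma_j)|\le\eps\quad\mbox{for almost every }\omega.
$$
Comparing this with the case $\theta'=\theta$, we find that
$$
|F_j^{\alpha\alpha}(\omega)-F_j^{\alpha\alpha}(\omega')|\le2\eps
$$
for almost all pairs with $|\omega-\omega'|\le\eta_j$. Together with \eqref{half} this yields
\begin{equation}\label{const}
\int|\tr F-\tfrac12|\,\d\rho\le4N\eps.
\end{equation}

\emph{Step 3: the sites outside $Z$.} Let $\alpha=(z_i(\theta_n))$, and let $\beta\in\B\setminus Z$ have $\mu_\beta=2\theta$. Then $\beta_n\to z_l(\theta)$ for some $l$. Put
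$$
\Psi_n(t)=\Phi(\beta_n,t)-\Phi(\alpha_n,t).
$$
We claim that $\sup_{|t|\le t_*}|\Psi_n(t)|\to\infty$ for every small $t_*>0$.

Suppose not. Then $h_n\Psi_n\to0$ on $[-t_*,t_*]$, and so $\kappa(z_l(\theta)+s)=\kappa(z_i(\theta)+s)$ for $|s|\le t_*$. It follows that $\Phi(\alpha_n,t)=\Phi(z_l(\theta_n),t)$ for $|t|\le t_*/2$. Writing $\beta_n=z_l(\theta_n)+s_n$, with $s_n\to0$, we obtain
$$
\Psi_n(t)=\frac{s_n}{2h_n}\Big(\mu(z_l(\theta)+t)^{2/3}-(2\theta)^{2/3}+o(1)\Big).
$$
As $\theta$ is a regular value, the bracket has a non-zero limit for small $t\neq0$. Hence $s_n=O(h_n)$, which contradicts the separation of $\beta$ from $Z$.

Since $\Psi_n(0)=0$, the claim provides $t_n\to0$ with $\gamma_j\Psi_n(t_n)=\pm\pi$. Let $\alpha'=(\alpha_n+t_n)$ and $\beta'=(\beta_n+t_n)$. By Lemma \ref{transport} there is a unimodular $\zeta$ such that
$$
F_j^{\beta\alpha}=\zeta F_j^{\beta'\alpha'},\qquad F_{j+1}^{\beta\alpha}=-\zeta F_{j+1}^{\beta'\alpha'}.
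$$
Proposition \ref{key}(ii) applies to both pairs of sites, with the same shift of $\omega$. Adding the two inequalities gives $|F_j^{\beta\alpha}|\le\eps$ almost everywhere. Parts (i) and (iii) of the proposition now show that
\begin{equation}\label{onZ}
\|T_\alpha(\omega)e_j^{2\theta}\|^2\le\sum_{\beta\in Z}|F_j^{\beta\alpha}(\omega)|^2+C\eps^{1/2}.
\end{equation}

\emph{Step 4: the trace is almost an integer.} Since $P_n$ is an orthogonal projection, Lemma \ref{mass} says that
$$
\int F_j^{\alpha\alpha}\,\d\rho\le\int\|T_\alpha(\omega)e_j^{2\theta}\|^2\,\d\rho+\eps.
$$
Inserting \eqref{onZ} and summing over $\alpha\in Z$ gives
$$
\int\tr(F-F^2)\,\d\rho\le CN\eps^{1/2}.
$$
The eigenvalues of $F$ lie in $[0,1]$, so ${\rm dist}(\tr F,\mathbb Z)\le2\,\tr(F-F^2)$. Combined with \eqref{const}, this gives $1/2\le CN\eps^{1/2}$. Neither $C$ nor $N$ depends on $\eps$, so we have a contradiction.

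\subsection{The disc and the annulus}\label{circular}

On the unit disc let $w_k=J_0(r_k|x|)$, where $r_k$ is the $k$th positive zero of $J_0$. By Siegel's theorem, Bessel functions of distinct non-negative integer orders have no common positive zero \cite[\S15.28]{W}. So the corresponding eigenvalues are simple, and $P_nw_k$ is $0$ or $w_k$.

There are therefore $k=k_n\to\infty$ with $P_nw_k=w_k$ and $P_nw_{k+1}=0$. The asymptotics of $J_0$ and $J_0'$ give
$$
\|w_k\|_4^4\approx k^{-2}\log k,\qquad\|w_k-w_{k+1}\|_\infty\lesssim k^{-1/2}.
$$
Testing $P_n$ on $w_k-w_{k+1}$ shows that $\|P_n\|_{L^4\to L^4}\gtrsim(\log k)^{1/4}$. This completes the proof of Theorem \ref{main}.\qed

\medskip

The exception in the theorem cannot simply be removed.

\begin{proposition}\label{annulus}
On a concentric annulus there are truncations such that $P_nu\to u$ in $L^p$ for every $u\in L^p$ and every $1<p<\infty$.
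\end{proposition}

\begin{proof}
The eigenfunctions are $r^{-1/2}v_{m,k}(r)\e^{\ri m\vartheta}$, where $v_{m,k}$ is the $k$th Dirichlet eigenfunction of $-\partial_r^2+(m^2-\frac14)r^{-2}$ on an interval. For fixed $m$ the potential is bounded. So the $v_{m,k}$ are uniformly bounded, and their eigenvalues are within $O(1)$ of those of the sine system.

Integrate the resolvent identity along the vertical line midway between the $N$th and $(N+1)$st eigenvalues. This shows that the kernels of the $N$th partial sums of the two systems differ uniformly by $O_m(N^{-1}\log N)$. Now keep the eigenfunctions with $|m|\le n$ and $k\le N_n$, with $N_n$ increasing fast enough. After conjugation by $r^{1/2}$, the operator $P_n$ differs by $o(1)$ in norm from a rectangular trigonometric partial sum, and these converge in $L^p$.
\end{proof}

\section{Application: the Stokes operator}\label{sec-stokes}

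Let $\Omega$ now be simply connected. Let $\mathbb P$ be the Leray projection onto $L^p_\sigma(\Omega)$, which is bounded on $L^p$ for $1<p<\infty$ \cite{FM}. Let $\mathcal A=-\mathbb P\Delta$ be the Stokes operator with no-slip boundary conditions.

\begin{theorem}\label{stokes}
On every smooth, bounded, simply connected planar domain, the conclusions of Theorem \ref{main} hold for the Stokes operator, with $L^p_\sigma$ in place of $L^p$.
\end{theorem}

\begin{proof}
On the disc, separation of variables shows that the eigenvalues are the squares of the zeros of $J_{m+1}$, where $m\ge0$ is the angular frequency. So the argument of Section \ref{circular} applies to the fields $J_1(r_k|x|)x^\perp/|x|$, with $r_k$ now the zeros of $J_1$.

For any other domain, extend $P_n$ to all vector fields as $P_n\mathbb P$. Put $G=h^4(\mathcal A-h^{-6})$, and replace $I_zf$ by the normal field $(I_zf)\nabla y$. We verify the three lemmas of Section \ref{limits}; Section \ref{noncon} then applies as it stands.

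\emph{Divergence-free packets.} Let $v$ be an amplitude as in \eqref{expand}, vanishing at $Y=0$, and multiply all the functions below by $(2h^3)^{-1/2}$. Let $\psi_0$ be the harmonic function with boundary values $h\e^{\ri s/h^3}\partial_Yv|_{Y=0}$. After a conformal map to the disc, these values have Fourier coefficients of one sign only, up to $O(h^\infty)$. So the Cauchy--Riemann equations give $\partial_y\psi_0=\ri\partial_s\psi_0+O(h^\infty)$ on $\partial\Omega$. Hence there is a correction
$$
\psi_1=\e^{\ri s/h^3}Y\e^{-Y^2}\big(h\partial_Y^2v-\ri h^3\partial_s\partial_Yv\big)\big|_{Y=0}+O(h^\infty)
$$
such that the stream function
$$
\psi=\e^{\ri s/h^3}(v-h\partial_Yv)+\psi_0+\psi_1
$$
and its gradient vanish on $\partial\Omega$.

The field $\tilde u=\pm\ri h^3\nabla^\perp\psi$ lies in $D(\mathcal A)$. With the appropriate sign it differs from $\e^{\ri s/h^3}v\,\nabla y$ by $O(h)$ in $L^2$. Since $\Omega$ is simply connected, $\nabla^\perp\psi_0$ is a gradient, and so
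$$
(G-\ri\partial_\tau)\tilde u=\pm\ri h^3\,\mathbb P\nabla^\perp(G_0-\ri\partial_\tau)(\psi-\psi_0).
$$
For $v=f$ independent of $\tau$, this gives $G\tilde u=\mathbb PI_\beta H_{\mu_\beta}f+o(1)$. Using $\tilde u$ in place of $I_\beta f$ proves Lemma \ref{limit}.

For Lemma \ref{transport}, take $v$ to be \eqref{wkb} multiplied by $\exp(-\frac\ri2\int_0^s\mu)$. Then $\partial_Y^2v=0$ at $Y=0$, so $\psi_1=O(h^2)$. The new factor produces a term $-h\mu v$. This cancels the term $h\mu v$ that arises from commuting $-h\partial_Y$ with $\mu Y$. So the error is again $O(h^2)$. Lemma \ref{transport} follows, with an extra unimodular factor that does not depend on $j$. This factor cancels in Step 2 of Section \ref{noncon}, and is absorbed into $\zeta$ in Step 3.

\emph{The pressure.} In Lemma \ref{mass} take $u(\tau)=\e^{-\ri\tau G}P_n\tilde u$, where $\tilde u$ is the divergence-free version of the initial packet. Then $Gu=G_0u+h^4\nabla q$ with $q$ harmonic. On $\partial\Omega$ we have $\partial_{\mathbf n}q=\pm\partial_s\,{\rm curl}\,u$ and $|{\rm curl}\,u|=|\partial_{\mathbf n}u|$. So $q$ is a harmonic conjugate of the harmonic extension of $\pm{\rm curl}\,u|_{\partial\Omega}$.

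Put $Q=\|\partial_{\mathbf n}u\|_{L^2(\partial\Omega)}$. By M.~Riesz's theorem we can normalise $q$ so that its $L^2$ norms on $\partial\Omega$, on the parallel curves, and in $\Omega$ are $O(Q)$. By interior estimates, the $L^2$ norm of $\nabla q$ on the parallel curve at distance $y$ is $O(Q/y)$.

Sum \eqref{morawetz} over the components of $u$. Since ${\rm div}\,u=0$, and $\mathbf n\cdot\partial_{\mathbf n}u=0$ on $\partial\Omega$, integration by parts bounds the additional pressure term by
$$
\int_\Omega|q|\,\big(2|\nabla^2\varphi:\nabla u|+|u|\,|\nabla\Delta\varphi|\big).
$$
First take $\varphi=y$ near $\partial\Omega$. The pressure term is $O(Qh^{-3})$, and we find that the time average of $Q^2$ is $O(h^{-6})$. For the weight used in Lemma \ref{mass}, the pressure term is at most a constant times
$$
\delta^{1/2}Q\,\|\phi'(y/\delta)^{1/2}\partial_yu\|+\delta Qh^{-3}+\delta^{-1/2}Q.
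$$
By Young's inequality, this is absorbed by the Hessian term up to an error whose average is $O(\delta h^{-6})$. We can therefore choose $\theta_n$ so that both \eqref{layer} and $Q\lesssim h^{-3}$ hold.

In Step 2 of that lemma the pressure contributes
$$
h^4\|\nabla q\|_{L^2(y>\delta/2)}\lesssim h^4\delta^{-1/2}Q\lesssim K^{-1/2},
$$
which is the size of an error already present. In Step 3, Hardy's inequality bounds its contribution in $L^2_SH^{-1}$ by
$$
Ch^2\|y\nabla q\|_{L^2(y<2\delta)}\lesssim K^{1/2}.
$$
So both steps apply to each component of $u$. Finally, $u$ is orthogonal to $h^3\nabla(\e^{\ri s/h^3}f)$ for every test function $f$. Its weak limits at the sites therefore have no tangential component, and they are given by the $T_{\beta\alpha}$. This proves Lemma \ref{mass}, and with it the theorem.
\end{proof}

\section{Conclusion}

We return to the comparison with the torus made in the introduction. Square partial sums have no analogue on any smooth, bounded, simply connected planar domain. There, an approximation scheme that converges in $L^4$, has finite rank, and is diagonal in an orthonormal basis of eigenfunctions must use weights other than $0$ and $1$, as the scheme in \cite{FHR} does.

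Our argument does not cover $4/3<p<4$, where a caustic no longer dominates the $L^p$ norm, or domains in three or more dimensions. For the Laplacian in the plane and $p\ge4$, the only case left undecided is that of a disc with convex holes. We expect the concentric annulus to be the only such domain that admits a convergent sequence of truncations.

\end{document}
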